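# Piatetski-Shapiro's phenomenon near $\ell_2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A compact set on the circle can support a distribution with small Fourier coefficients while supporting no measure of the same kind. We study what happens when the coefficients approach $\ell_2$.

We show that one set can exhibit this phenomenon in all the spaces $\ell_q$, $q>2$, with the best possible power decay. In the opposite direction, every such set carries a measure whose coefficients tend to zero. We also find the exact order of the Helson constant that is needed for a given $q$.

### Background

Let $A_q$ be the space of distributions $S$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with $\|S\|_{A_q}=\|\widehat S\|_{\ell_q}<\infty$, and put $A=A_1$. A compact $K$ is a *Helson set* if $\|\mu\|\le h\sup_n|\widehat\mu(n)|$ for some $h$ and all measures $\mu$ on $K$. The least such $h$ is the Helson constant $h(K)$. A Helson set carries no non-zero measure with $\widehat\mu(n)\to0$ [3].

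Piatetski-Shapiro [13] found a compact which supports a non-zero distribution with coefficients in $c_0$, but no such measure. Körner [9] and Kaufman [7] obtained Helson sets with this property. The phenomenon is absent from a wide class of weighted $\ell_2$ spaces; see [6] and the recent work [1].

Lev and Olevskii [11] established the phenomenon in $\ell_q$ for each fixed $q>2$. This is the first main theorem of Lev's thesis [10]. The second concerns *generators* in $\ell_p(\mathbb Z)$, that is, vectors whose translates span a dense subspace. To our knowledge, the strongest forms of both theorems are those of [12]:

- For each $q>2$, some Helson set supports a non-zero $S\in A_q$.
- For each $1<p<2$, there are $f,g\in A$ with the same zeros such that $\widehat g$ is a generator in $\ell_p$ and $\widehat f$ is not.

These examples depend on the exponent. No pointwise decay is asserted, and the construction gives a bound for the Helson constant that is exponential in $1/(q-2)$.

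### Results

First we replace summability by pointwise decay.

**Theorem 1.** *For every $0<\alpha<1/2$ there is a Helson set supporting a non-zero distribution $S$ with $\widehat S(n)=O(|n|^{-\alpha})$.*

Next we treat all exponents at once.

**Theorem 2.** *Let $\omega(n)$ be positive numbers tending to zero. There is a compact $K$ such that:*

(i) *$K$ supports a non-zero distribution $S$ with $\widehat S(n)=O(|n|^{-\alpha})$ for all $\alpha<1/2$. In particular $S\in A_q$ for all $q>2$.*

(ii) *No non-zero measure $\mu$ on $K$ belongs to any $A_q$ with $q<\infty$, or satisfies $\widehat\mu(n)=O(\omega(|n|))$.*

(iii) *Some $g\in A$ vanishes on $K$, and $\widehat g$ is a generator in every $\ell_p$, $1<p<\infty$.*

**Corollary.** *There are $f\in C^\infty(\mathbb T)$ and $g\in A$ with the same zeros, such that $\widehat g$ is a generator in all the spaces $\ell_p$, $1<p<2$, and $\widehat f$ is a generator in none of them.*

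The natural common strengthening of Theorems 1 and 2 would be a single Helson set that works for all $q>2$. No such set exists.

**Theorem 3.** *If a compact $K$ supports a non-zero distribution in $\bigcap_{q>2}A_q$, then it supports a probability measure $\mu$ with $\widehat\mu(n)\to0$.*

By Theorem 2, no rate of decay can be guaranteed for this measure. The quantitative form of the obstruction is sharp up to a constant factor.

**Theorem 4.** *For $q>2$, let $h_q$ be the infimum of $h(K)$ over the compacts $K$ which support a non-zero distribution in $A_q$. With an absolute constant $C$,*
$$\frac1{23}\cdot\frac{q}{q-2}\ \le\ h_q\ \le\ C\,\frac q{q-2}.$$

Still closer to $\ell_2$ we get better measures, and eventually the phenomenon disappears.

**Theorem 5.** (i) *If $K$ supports a non-zero distribution with $\widehat S(n)=O(|n|^{-1/2})$, then for each $q>3$ it supports a probability measure in $A_q$.*

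(ii) *There is a non-degenerate Orlicz function $\phi$, satisfying the $\Delta_2$-condition and $\phi(t)=o(t^2)$ at zero, such that every compact supporting a non-zero distribution with $\widehat S\in\ell_\phi$ supports a probability measure with $\widehat\mu\in\ell_\phi$.*

*Remarks.*

1. Theorems 3 and 5(i) show that $\alpha=1/2$ is impossible in Theorems 1 and 2, respectively.
2. In [10, Theorem 5.1] the phenomenon is proved for Orlicz functions which satisfy the conditions in Theorem 5(ii) and are also submultiplicative. It is asked there whether the hypotheses can be relaxed. Theorem 5(ii) shows that submultiplicativity cannot simply be omitted.
3. We do not know whether Theorem 5(i) holds for $2<q\le3$.

The constructions follow the general scheme of [7], [6] and [12]: they are infinite products of functions supported where an average of dilates is large. We replace the Riesz products and Kahane's lemma used in [10, 12] by a majority rule (Section 3) and by a function with a spectral gap (Section 7). Theorem 3 and the lower bound in Theorem 4 rest on an inequality for the norms of $e^{iuP}$, proved in Section 5.

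## 2. Lemmas

### 2.1. Notation

Lebesgue measure on $\mathbb T$ is normalized. When $p$ and $q$ appear together they are conjugate exponents, and we write $\theta=1-2/q$. We use the pairing $\langle S,f\rangle=\sum\widehat S(n)\widehat f(-n)$ and the inequality $\|fS\|_{A_r}\le\|f\|_A\|S\|_{A_r}$. Put
$$\rho(\mu)=\limsup_{|n|\to\infty}|\widehat\mu(n)|,\qquad \|S\|_{B_\alpha}=\sup_n\,(1+|n|)^\alpha|\widehat S(n)|.$$
Multiplication by a smooth function is bounded on the Banach space $B_\alpha$.

**Lemma 2.1.** *Let $\mathcal C$ be a non-empty convex set of real continuous functions on $K$, and let $\eta\in\mathbb R$. Either some $P\in\mathcal C$ satisfies $P>\eta$ on $K$, or some probability measure $\mu$ on $K$ satisfies $\int P\,d\mu\le\eta$ for all $P\in\mathcal C$.*

*Proof.* If the first alternative fails, separate $\mathcal C$ from the open convex set $\{u\in C(K):u>\eta\}$. The separating measure is bounded below on that set, so it is positive. Normalize it. ∎

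### 2.2. Producing Helson sets

Let $\mathcal B$ be $A_q$ or $B_\alpha$. Call $\eta\in(0,1]$ *admissible* for $\mathcal B$ if for every $\varepsilon>0$ there are a real $P\in A$ and smooth functions $f_+,f_-$ such that

- $\|P\|_A\le1$, and $\widehat P(n)=0$ for $|n|<1/\varepsilon$;
- $\|1-f_\pm\|_{\mathcal B}<\varepsilon$, and $\pm P\ge\eta$ on $\operatorname{supp}f_\pm$.

**Lemma 2.2.** *Let $\eta$ be admissible for $\mathcal B$, and put $h=2/\eta$. For every $0<\varepsilon<1$ there is $S\in\mathcal B$ with $\|1-S\|_{\mathcal B}<\varepsilon$, such that all measures on $\operatorname{supp}S$ satisfy*
$$\|\mu\|\le h\,\rho(\mu).\tag{2.1}$$

*Proof.* Consider pairs of disjoint sets, each a finite union of closed arcs with endpoints in $\pi\mathbb Q$. List them as $(I_j^+,I_j^-)$, with every pair repeated infinitely often. Let $\chi_j$ be smooth, equal to $1$ near $I_j^+$ and to $0$ near $I_j^-$. Take $P_j,f_{j,\pm}$ from the definition, with a parameter $\varepsilon_j$, and set
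$$f_j=\chi_jf_{j,+}+(1-\chi_j)f_{j,-},\qquad S_j=f_1\cdots f_j,\qquad S_0=1.$$
Since $1-f_j=\chi_j(1-f_{j,+})+(1-\chi_j)(1-f_{j,-})$, we can choose $\varepsilon_j\to0$ inductively so that $\|S_j-S_{j-1}\|_{\mathcal B}<2^{-j}\varepsilon$. Let $S=\lim S_j$ and $K=\operatorname{supp}S$. Then $\pm P_j\ge\eta$ on $K\cap I_j^\pm$.

Let $\mu=\mu^+-\mu^-$ be a real measure on $K$, and let $\delta>0$. By regularity, $\mu^\pm(\mathbb T\setminus I_j^\pm)<\delta$ for infinitely many $j$. For these $j$,
$$\eta\|\mu\|-4\delta\le\int P_j\,d\mu\le\sup_{|n|\ge1/\varepsilon_j}|\widehat\mu(n)|.$$
Hence $\eta\|\mu\|\le\rho(\mu)$. For a complex $\mu$, apply this to its real and imaginary parts, on which $\rho$ is at most $\rho(\mu)$. ∎

## 3. Power decay

### 3.1. Random dilations

The $A_r$ norm of $a(t)b(\nu t)$ nearly factors when $\nu$ is very large; see [4] and [10, Section 4.1]. We need a version in which the size of $\nu$ is unrelated to the spectrum of $a$.

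**Lemma 3.1.** *Let $r>2$, $b\in A$ and $\beta>\|b\|_{A_r}$. There is $C=C(b,r,\beta)$ such that, if $a\in L^2$ and $\nu$ is uniformly distributed in $\{M,\dots,2M-1\}$, then*
$$\mathbb E\,\|a(t)b(\nu t)\|_{A_r}\le\beta\|a\|_{A_r}+CM^{1/r-1/2}\|a\|_2.$$

*Proof.* Let $b_0$ be a partial Fourier sum of $b$, of degree $d$, with $\|b\|_{A_r}+\|b-b_0\|_A<\beta$. For $\varepsilon>0$ put
$$T=\{n:|\widehat a(n)|>(\varepsilon M)^{-1/2}\|a\|_2\},$$
so that $|T|\le\varepsilon M$. Call $n\in T$ *bad* if $n+l\nu\in T$ for some $0<|l|\le2d$. Each $n\in T$ is bad with probability at most $4d\varepsilon$.

Write $a=a_1+a_2+a_3$, where the spectra lie in the good part of $T$, the bad part of $T$, and the complement of $T$, respectively. The frequencies $n+l\nu$ with $n$ good and $|l|\le d$ are distinct. Therefore $\|a_1(t)b_0(\nu t)\|_{A_r}\le\|b\|_{A_r}\|a\|_{A_r}$. Moreover,
$$\mathbb E\|a_2\|_{A_r}\le(4d\varepsilon)^{1/r}\|a\|_{A_r},\qquad \|a_3\|_{A_r}\le(\varepsilon M)^{1/r-1/2}\|a\|_2.$$
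Multiplication by $b_0(\nu t)$ increases these two norms by a factor of at most $\|b\|_A$. The term $b-b_0$ contributes at most $\|b-b_0\|_A\|a\|_{A_r}$. Now take $\varepsilon$ small. ∎

### 3.2. Auxiliary functions

**Lemma 3.2.** *Let $r>2$ and $\delta>0$. There are real smooth functions $\varphi,\psi_+,\psi_-$ such that*
$$\widehat\varphi(0)=0,\qquad|\varphi|\le1,\qquad0\le\psi_\pm\le2,\qquad\|1-\psi_\pm\|_{A_r}<\delta,$$
*and $\varphi=\pm1$ on $\operatorname{supp}\psi_\pm$.*

*Proof.* Divide $[0,\pi)$ into $m$ equal arcs, let $\sigma$ take independent random signs on them, and put $\sigma(t+\pi)=-\sigma(t)$. Then $\widehat\sigma(0)=0$. Each other coefficient is a sum of $m$ randomly signed terms of size at most $\min(1/m,1/|n|)$. Khinchin's inequality gives $\mathbb E\|\sigma\|_{A_r}^r\le C_rm^{1-r/2}$, so we can fix $\sigma$ with $\|\sigma\|_{A_r}<\delta/2$.

Approximate $1\pm\sigma$ within $\delta/2$ in $L^2$ by smooth functions $0\le\psi_\pm\le2$ supported in the interior of $\{\sigma=\pm1\}$. Let $\varphi$ be the convolution of $\sigma$ with a sufficiently narrow smooth probability density. ∎

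### 3.3. The main lemma

Theorem 1 follows from Lemma 2.2 and the next statement.

**Lemma 3.3.** *For every $0<\alpha<1/2$, some $\eta>0$ is admissible for $B_\alpha$.*

*Proof.* Fix $\alpha<\alpha'<1/2$. Choose $r$ and an integer $m$ so large that
$$\tfrac12-\tfrac1r-\gamma>\alpha',\qquad\text{where }\gamma=\log8/\log m.$$
Apply Lemma 3.2 with $\delta=1/m$. For a large integer $k$ put $N=3k$ and $M=m^{2k}$. Then $\delta^k=M^{-1/2}$ and $4^N=M^\gamma$.

Let $\nu_1,\dots,\nu_N$ be independent and uniform in $\{M,\dots,2M-1\}$, and define
$$P(t)=\frac1{N\|\varphi\|_A}\sum_{j=1}^N\varphi(\nu_jt).$$
Then $\|P\|_A\le1$, and $\widehat P(n)=0$ for $|n|<M$. For $J\subset\{1,\dots,N\}$ let
$$\Pi_J^\pm(t)=\prod_{j\in J}\big(1-\psi_\pm(\nu_jt)\big)\prod_{j\notin J}\psi_\pm(\nu_jt),\qquad f_\pm=\sum_{|J|\le k}\Pi^\pm_J.$$
At each point of $\operatorname{supp}f_\pm$, at least $2k$ of the $3k$ numbers $\pm\varphi(\nu_jt)$ equal $1$. So $\pm P\ge\eta:=1/(3\|\varphi\|_A)$ there.

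The sum of all the $\Pi_J^\pm$ is $1$, so $1-f_\pm=\sum_{|J|>k}\Pi_J^\pm$. Apply Lemma 3.1 to one factor at a time, with $\beta=\delta$ for $j\in J$ and $\beta=2$ otherwise. Every factor is bounded by $2$, so for $|J|>k$ we get
$$\mathbb E\|\Pi^\pm_J\|_{A_r}\le2^N\delta^k+CN2^NM^{1/r-1/2},$$
with $C$ independent of $k$. Sum over $J$ and over both signs. For large $k$, some choice of the $\nu_j$ then gives
$$\|1-f_+\|_{A_r}+\|1-f_-\|_{A_r}\le M^{-\alpha'}.$$

Fix $\lambda>1$ with $\lambda\alpha<\alpha'$. For $|n|\le M^\lambda$ we obtain
$$(1+|n|)^\alpha\,|\widehat{1-f_\pm}(n)|\le2M^{\lambda\alpha-\alpha'}.$$
For $|n|>M^\lambda$ we use $\|f_\pm^{(l)}\|_\infty\le C_l4^N(NM)^l$, which follows from Leibniz's rule. It bounds the same quantity by $2C_lN^lM^{\gamma+l-\lambda(l-\alpha)}$. Fix $l$ so that the last exponent is negative. Since $N=O(\log M)$, we conclude that $\|1-f_\pm\|_{B_\alpha}\to0$ as $k\to\infty$. ∎

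## 4. All exponents simultaneously

### 4.1. Approximation on Helson sets

The next lemma, and its use for constructing generators, go back to [12].

**Lemma 4.1.** *Suppose (2.1) holds for all measures on a compact $E$. Let $u\in C(E)$ with $|u|\le\gamma$. For any $\varepsilon>0$, $p>1$ and $\nu$ there is a trigonometric polynomial $Q$ with spectrum in $\{|n|\ge\nu\}$, such that*
$$\|Q\|_A\le h\gamma,\qquad\|Q\|_{A_p}<\varepsilon,\qquad|Q-u|<\varepsilon\ \text{ on }E.$$

*Proof.* First omit the $A_p$ condition. If no $Q$ existed, the Hahn–Banach theorem would give a measure on $E$ with
$$\Big|\int u\,d\mu\Big|>h\gamma\sup_{|n|\ge\nu}|\widehat\mu(n)|\ge\gamma\|\mu\|,$$
which is impossible. Now average $m$ such polynomials with disjoint spectra. The average has $A_p$ norm at most $h\gamma m^{1/p-1}$. ∎

### 4.2. Successive approximations

Let $\alpha_j\uparrow1/2$ and $p_j=1+1/j$. By Lemmas 2.2 and 3.3 there are constants $H_j\ge1$ such that $1$ is a limit in $B_{\alpha_j}$ of distributions whose supports satisfy (2.1) with $h=H_j$. Put $\gamma_0=1$ and $\gamma_j=2^{-j}/H_{j+1}$.

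Starting from $S_0=g_0=T_0=1$, we construct smooth functions $S_j$ and trigonometric polynomials $g_j,T_j,Q_{j,k}$ ($|k|\le j$) such that:

(a) $\operatorname{supp}S_j\subset\operatorname{supp}S_{j-1}$, and $\|S_j-S_{j-1}\|_{B_{\alpha_j}}<2^{-j-1}$;

(b) $|g_j|\le\gamma_j$ on $\operatorname{supp}S_j$;

(c) $\|g_j-g_{j-1}\|_A\le H_j\gamma_{j-1}$, and $\|g_j-g_{j-1}\|_{A_{p_j}}<2^{-j-1}/\max_{i<j}\|T_i\|_A$;

(d) $\|1-T_jg_j\|_{A_{p_j}}<2^{-j}$;

(e) $|Q_{j,k}(t)-e^{-ikt}|<1/j$ on $\operatorname{supp}S_j$, and $\sum_n|\widehat Q_{j,k}(n)|\,\omega(|n|)<1/j$.

At step $j$, take a distribution $D$ whose support satisfies (2.1) with $h=H_j$. We require that $\|1-D\|_{B_{\alpha_j}}$, times the norm of multiplication by $S_{j-1}$, be less than $2^{-j-1}$. Put $E=\operatorname{supp}D\cap\operatorname{supp}S_{j-1}$.

Lemma 4.1 with $u=g_{j-1}$ gives $Q$ such that $g_j=g_{j-1}-Q$ satisfies (c), and $|g_j|<\gamma_j$ on $E$. The same lemma with $u=e^{-ikt}$ and large $\nu$ gives (e) on $E$. These strict inequalities persist in a neighbourhood of $E$.

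Set $S_j=S_{j-1}\cdot(D*\kappa)$, where $\kappa$ is a sufficiently narrow smooth probability density. Convolution with $\kappa$ does not increase the norm of $1-D$, so (a), (b) and (e) hold.

By (c), $\|1-g_j\|_2<1$, so the polynomial $g_j$ has finitely many zeros. A distribution annihilating all polynomial multiples of $g_j$ is supported by these zeros, and hence vanishes if its coefficients tend to zero. So the multiples are dense in $A_{p_j}$, and $T_j$ can be chosen to satisfy (d).

### 4.3. Conclusion of the proof

*Proof of Theorem 2.* By (a), $S_j$ converges in every $B_\alpha$, $\alpha<1/2$, to a distribution $S$ with $|\widehat S(0)-1|\le1/2$. So (i) holds for $K=\operatorname{supp}S$.

By (b) and (c), $g_j$ converges in $A$ to a function $g$ vanishing on $K$. By (c) and (d), $\|1-T_jg\|_{A_{p_j}}<2^{1-j}$. Hence $T_jg\to1$ in every $A_p$, $p>1$, which proves (iii).

Let $\mu$ be a measure on $K$. If $\mu\in A_q$, then $\widehat\mu(k)=\lim_j\int e^{-ikt}T_jg\,d\mu=0$. If $\widehat\mu(n)=O(\omega(|n|))$, then (e) gives $\widehat\mu(k)=\lim_j\int Q_{j,k}\,d\mu=0$. This proves (ii). ∎

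*Proof of the Corollary.* Take non-negative smooth functions supported in $\{g\ne0\}$, whose positivity sets cover $\{g\neq0\}$. Scale them so that their sum $f$ converges in $C^\infty$. Then $f$ and $g$ have the same zeros, and $fS=0$. Thus $S$ defines a non-zero functional on each $\ell_p$, $p<2$, which annihilates all translates of $\widehat f$. ∎

## 5. Norms of exponentials

The norms of $e^{iuP}$ are a classical tool in symbolic calculus and spectral synthesis; see [5]. We prove the following uniform estimate for them.

**Proposition 5.1.** *Let $2<q\le4$. Every real trigonometric polynomial $P$ satisfies*
$$\int_0^\infty\log\|e^{iuP}\|_{A_p}\,\frac{du}{u^2}\le36\,\theta\,\|P\|_A.$$

The integrand is non-negative, because $\|e^{iuP}\|_{A_2}=1$.

A finite set of positive integers is *dissociated* if its subset sums are distinct. Let $\dim\Lambda$ be the largest size of a dissociated subset of $\Lambda$. Splitting a spectrum into dissociated sets and a remainder of small dimension is an idea of Bourgain [2]. We use a weighted version of it on all scales at once.

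### 5.1. Spectra of small dimension

**Lemma 5.2.** *Suppose $\dim\Lambda\le N$. A sequence $n_1,\dots,n_J\in\Lambda$, with repetitions allowed, has at most $\sum_{i\le N}\binom Ji$ distinct subset sums.*

*Proof.* Represent each sum by the index set $I$ of least weight $\sum_{i\in I}2^i$, and let $\mathcal F$ be the family of these sets. Suppose $|\mathcal F|>\sum_{i\le N}\binom Ji$. The Sauer–Shelah lemma [14, 15] then provides a set $T$ of $N+1$ indices, every subset of which has the form $I\cap T$ with $I\in\mathcal F$.

Since $\dim\Lambda\le N$, two distinct subsets $I_1,I_2\subset T$ have the same sum. Let $I_1$ be the heavier one, and take $I\in\mathcal F$ with $I\cap T=I_1$. Then $(I\setminus T)\cup I_2$ has the same sum as $I$ and smaller weight, a contradiction. ∎

**Lemma 5.3.** *Let $R(t)=\sum_{n\in\Lambda}r_n\cos(nt+\xi_n)$ with $r_n\ge0$. Suppose that $\dim\Lambda\le N$ and $r=\sum r_n\le LN$, where $L\ge1$. Then*
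$$\log\|e^{iR}\|_A\le\big(\tfrac52+2\log L\big)N.$$

*Proof.* We may assume $r>0$. Put $k(t)=\exp\big(-L\sum r_n(1-\cos nt)\big)$. Averaging the translates of $k$ gives
$$\|e^{iR}\|_A\int k\ \le\ \sup_y\|e^{iR(t)}k(t-y)\|_A.\tag{5.1}$$
With $\beta=\xi_n+ny$, the function $i\cos(nt+\xi_n)+L\cos n(t-y)$ has $A$ norm
$$\tfrac12|L+ie^{i\beta}|+\tfrac12|L+ie^{-i\beta}|\le\sqrt{L^2+1}\le L+\tfrac1{2L}.$$
So the right side of (5.1) is at most $e^{-Lr}e^{(L+1/(2L))r}\le e^{N/2}$.

It remains to bound $\int k$ from below. Let $J$ be a Poisson variable with mean $2Lr$. Independently, let $n_1,n_2,\dots$ be independent, taking the value $n$ with probability $r_n/r$. Then
$$k(t)=\mathbb E\prod_{i=1}^J\Big|\frac{1+e^{in_it}}2\Big|^2.$$
The coefficients of $\prod(1+e^{in_it})/2$ form a probability distribution on the subset sums. By Lemma 5.2, the number of these sums is at most $x^{-N}(1+x)^J$ for any $0<x\le1$. Parseval's identity and the Cauchy–Schwarz inequality give
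$$\int k\ge x^N\,\mathbb E(1+x)^{-J}\ge x^Ne^{-2Lrx}.$$
With $x=L^{-2}$ we get $\int k\ge L^{-2N}e^{-2N}$. Insert this into (5.1). ∎

### 5.2. Mixtures of dissociated sums

**Lemma 5.4.** *Let $D(v)$, $0<v<1$, be a piecewise constant family of dissociated sets, and put*
$$Q_v=\sum_{n\in D(v)}\cos(nt+\xi_n),\qquad U=\int_0^1Q_v\,dv,\qquad\Sigma=\int_0^1v^{1/4}|D(v)|\,dv.$$
*Then $\log\|e^{iU}\|_{A_{4/3}}\le\frac52\Sigma$.*

*Proof.* We start with Rudin's classical estimate. For real $y$ and $|x|\le1$ we have $e^{yx}\le\cosh y+x\sinh y$. Every non-empty product of distinct terms of $Q_v$ has mean zero. Therefore
$$\int e^{yQ_v}\le(\cosh y)^{|D(v)|}\le e^{y^2|D(v)|/2}.\tag{5.2}$$

Define $F_z=\exp\big(i\int_0^1v^zQ_v\,dv\big)$. This is a bounded analytic $A$-valued function on the strip $|\operatorname{Re}z|\le1/4$. On the line $\operatorname{Re}z=1/4$ we have $\log\|F_z\|_A\le\Sigma$.

On the line $\operatorname{Re}z=-1/4$ we have $|F_z|^2=\exp\int_0^1y(v)Q_v\,dv$, where $y$ is real and $|y(v)|\le2v^{-1/4}$. Apply Hölder's inequality with the probability density $w(v)=\frac14v^{-3/4}$, and then (5.2):
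$$\log\|F_z\|_2^2\le\int_0^1w(v)\log\Big(\int e^{y(v)Q_v/w(v)}\Big)dv\le\int_0^1\frac{y(v)^2}{2w(v)}|D(v)|\,dv\le8\Sigma.$$
Complex interpolation between $\ell_1$ and $\ell_2$ now yields $\log\|F_0\|_{A_{4/3}}\le\frac12(\Sigma+4\Sigma)$. ∎

### 5.3. Proof of Proposition 5.1

The constant term of $P$ does not affect the integral, so let $P=\sum_{n\ge1}a_n\cos(nt+\xi_n)$ with $a_n\ge0$.

Choose a dissociated subset of $\{n:a_n>0\}$ of largest size. Decrease the corresponding $a_n$ at unit speed until one of them vanishes, and then repeat with the remaining coefficients. The process ends after finitely many steps.

Let $D(s)$ be the set in use at time $s$ (empty after the end), let $N(s)=|D(s)|$, and let $Q_s=\sum_{n\in D(s)}\cos(nt+\xi_n)$. The frequencies used after time $s$ lie in a set of dimension $N(s)$. In particular $N$ is non-increasing. Also
$$P=\int_0^\infty Q_s\,ds,\qquad\int_0^\infty N(s)\,ds=\|P\|_A.$$
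For $s>0$ write
$$\frac Ps=\int_0^1Q_{sv}\,dv+\sum_{k\ge0}\int_{2^k}^{2^{k+1}}Q_{sv}\,dv.$$
Lemma 5.4 applies to the first integral. Lemma 5.3 applies to the $k$-th term of the sum, with $N=N(2^ks)$ and $L=2^k$. Hence
$$\log\|e^{iP/s}\|_{A_{4/3}}\le\frac52\int_0^1v^{1/4}N(sv)\,dv+\sum_{k\ge0}\Big(\frac52+2k\log2\Big)N(2^ks).$$
Integrate in $s$ and substitute $u=1/s$:
$$\int_0^\infty\log\|e^{iuP}\|_{A_{4/3}}\frac{du}{u^2}\le(10+5+4\log2)\|P\|_A\le18\|P\|_A.$$
Finally, Hölder's inequality and $\|e^{iuP}\|_{A_2}=1$ give $\|e^{iuP}\|_{A_p}\le\|e^{iuP}\|_{A_{4/3}}^{2\theta}$. ∎

## 6. From distributions to measures

### 6.1. Measures with small coefficients

**Lemma 6.1.** *Let $S\in A_q$, $2<q\le4$. If an open arc $I$ meets $\operatorname{supp}S$, then $I\cap\operatorname{supp}S$ carries a probability measure with $\rho(\mu)\le23\theta$.*

*Proof.* After multiplying $S$ by a suitable smooth function, we may assume that $K=\operatorname{supp}S\subset I$ and $\widehat S(0)=1$. Put $\eta=23\theta$, and suppose that there is no such measure.

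By Lemma 2.1, for every $\nu$ there is a real trigonometric polynomial $P$ with spectrum in $\{|n|\ge\nu\}$, such that $\|P\|_A\le1$ and $P>\eta$ on $K$. By averaging such polynomials with disjoint spectra, we can also make $\|P\|_{A_p}$ arbitrarily small.

Fix $y>0$. Since $\|e^{-yP}-1\|_{A_p}\le e^y\|P\|_{A_p}$, we can choose $P$ so that $|\langle S,e^{-yP}\rangle|\ge1/2$. Consider the entire function
$$F(z)=\langle S,e^{iz(P-\eta)}\rangle.$$
We may insert a smooth cutoff, equal to $1$ near $K$ and supported in $\{P>\eta\}$. This shows that $F$ grows at most polynomially in the upper half-plane, so the Poisson inequality applies to $\log|F|$. For real $u$ we have $|F(\pm u)|\le\|S\|_{A_q}\|e^{iuP}\|_{A_p}$. By Proposition 5.1,
$$\eta y-\log2\le\log|F(iy)|\le\frac y\pi\int_{\mathbb R}\frac{\log|F(u)|}{u^2+y^2}\,du\le\log\|S\|_{A_q}+\frac{72}\pi\theta y.$$
Since $72/\pi<23$, this is false for large $y$. ∎

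### 6.2. The lower bound in Theorem 4

For $q>4$ the bound follows from $h(K)\ge1$. Let $q\le4$, and let $K$ support a non-zero $S\in A_q$. The support of $S$ is infinite, because $\widehat S(n)\to0$. So for any $m$, Lemma 6.1 gives probability measures $\mu_1,\dots,\mu_m$ on $K$, carried by disjoint arcs, with $\rho(\mu_j)\le23\theta$.

The measure $\mu=\frac1m\sum_je^{ijLt}\mu_j$ has norm $1$. If the integer $L$ is large, then for each $n$ at most one index $j$ has $|\widehat\mu_j(n-jL)|>23\theta+1/m$. Hence $\sup|\widehat\mu|\le23\theta+2/m$. Letting $m\to\infty$ gives $h(K)\ge1/(23\theta)$. ∎

### 6.3. Proof of Theorem 3

We use an averaging argument familiar from the theory of sets of extended uniqueness [8].

We may assume $K=\operatorname{supp}S$. Let $\mathcal M_\varepsilon$ be the convex set of probability measures on $K$ with $\rho(\mu)<\varepsilon$. By Lemma 6.1, with $q$ close to $2$, its weak\* closure contains every point mass on $K$. So it is weak\* dense in the set of probability measures on $K$.

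Let $\mu\in\mathcal M_\varepsilon$, and choose $n_0$ with $|\widehat\mu(n)|<\varepsilon$ for $|n|\ge n_0$. Inductively choose $\mu_j\in\mathcal M_{\varepsilon/2}$ and $n_j>n_{j-1}$ so that
$$|\widehat\mu_j(n)-\widehat\mu(n)|<\varepsilon\quad(|n|<n_{j-1}),\qquad|\widehat\mu_j(n)|<\varepsilon\quad(|n|\ge n_j).$$
For each $n$, the inequality $|\widehat\mu_j(n)-\widehat\mu(n)|<2\varepsilon$ fails for at most one $j$. So the average $\mu'$ of $\mu_1,\dots,\mu_m$, with $m>2/\varepsilon$, belongs to $\mathcal M_{\varepsilon/2}$ and satisfies $\sup|\widehat{\mu'}-\widehat\mu|\le3\varepsilon$.

Iterate with $\varepsilon=1,\frac12,\frac14,\dots$. The Fourier coefficients converge uniformly, and the limit is a probability measure on $K$ with $\rho=0$. ∎

## 7. The upper bound in Theorem 4

### 7.1. A function with a spectral gap

**Lemma 7.1.** *For all large $a$ there is a smooth function*
$$H_a(x)=\int_1^\infty\sigma_a(s)e^{isx}\,ds,\qquad\int_1^\infty|\sigma_a|\le e^{40a},$$
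*such that $|H_a(x)|\le2$ for $x\le a-1$, and $\sup_{|x|\le a^{3/4}}|H_a(x)-1|\to0$ as $a\to\infty$.*

*Proof.* Fix a smooth function $0\le\chi\le1$, supported in $(-1,1)$ and equal to $1$ near $0$. Write
$$v(y)=\chi(y)\exp\big(2ia(e^y-1)\big)=\int_{\mathbb R}\widehat v(\tau)e^{i\tau y}\,d\tau.$$
Let $|\tau|\ge12a$ and $|y|\le1$. The phase $2ae^y-\tau y$ has first derivative at least $|\tau|/2$ in modulus, and its higher derivatives are at most $|\tau|/2$. Two integrations by parts give $|\widehat v(\tau)|\le C\tau^{-2}$. Thus the entire function
$$w(y)=\int_{-12a}^{12a}\widehat v(\tau)e^{i\tau y}\,d\tau$$
satisfies $|w-v|\le C/a$ on $\mathbb R$, and $|w(y)|\le Cae^{12a|\operatorname{Im}y|}$ everywhere.

The function $W(z)=w(\log(1-z/a))$ is analytic in the upper half-plane and bounded there by $Cae^{12\pi a}$. So $H(x)=e^{2ix}W(x)$ is a bounded function on $\mathbb R$ with spectrum in $[2,\infty)$. For $x<a$ and $y=\log(1-x/a)$ we have $v(y)=\chi(y)e^{-2ix}$. Therefore
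$$H(x)=\chi\big(\log(1-x/a)\big)+O(1/a),\qquad x<a.\tag{7.1}$$

Let $\kappa$ be a smooth probability density on $[-1,1]$, and put
$$H_a(x)=(H*\kappa)(x)\int\kappa(s)e^{isx/a}\,ds.$$
This is a Schwartz function with spectrum in $[1,\infty)$. The pointwise assertions follow from (7.1). Finally,
$$\int|\sigma_a|\le C\big(\|H_a\|_{L^2(\mathbb R)}+\|H_a'\|_{L^2(\mathbb R)}\big)\le Ca^{3/2}e^{12\pi a}\le e^{40a}.\qquad∎$$

### 7.2. Conclusion of the proof

The Fourier coefficients of $e^{is\cos t}$ have moduli $|J_n(s)|$, where $J_n$ are the Bessel functions. For $n\ne0$ these are at most $2^{-1/2}$, by symmetry and Parseval's identity. Also $|J_0(s)|<1$ for $s\neq0$, and $J_0(s)\to0$ at infinity. Hence
$$\beta=\sup\{|J_n(s)|:s\ge1,\ n\in\mathbb Z\}<1.$$
It follows that $\|e^{is\cos t}\|_{A_q}\le\beta^\theta$ for $s\ge1$.

On $\mathbb T^N$ let $X(x)=\sum_{j=1}^N\cos x_j$. Put $a=c\theta N$, where $c=\frac1{80}\log(1/\beta)$. Then
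$$\|H_a(X)\|_{A_q(\mathbb T^N)}\le e^{40a}\beta^{\theta N}=\beta^{\theta N/2}.$$
Let $0\le\zeta\le1$ be smooth, equal to $0$ on $(-\infty,a/2]$ and to $1$ on $[a-1,\infty)$. The function $F=\zeta(X)(1-H_a(X))$ is supported in $\{X\ge a/2\}$, and
$$1-F=H_a(X)+(1-\zeta(X))(1-H_a(X)).$$
The last term is bounded by $3$, and is uniformly $o(1)$ on $\{|X|\le a^{3/4}\}$ as $N\to\infty$. By Chebyshev's inequality, the complement of this set has measure at most $Na^{-3/2}=o(1)$. So the last term tends to zero in $L^2$, and $\|1-F\|_{A_q(\mathbb T^N)}\to0$.

Given $\varepsilon>0$, fix $N$ for which this norm is less than $\varepsilon$. Define
$$f_+(t)=F(\nu t,\dots,\nu^Nt),\qquad f_-(t)=F(\nu t+\pi,\dots,\nu^Nt+\pi),\qquad P(t)=\frac1N\sum_{j=1}^N\cos\nu^jt.$$
The Fourier series of $F$ converges absolutely, and any finite set of its frequencies remains distinct under these substitutions when $\nu$ is large. Hence $\|1-f_\pm\|_{A_q}<\varepsilon$ for large $\nu$. Also $\pm P\ge c\theta/2$ on $\operatorname{supp}f_\pm$.

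So $c\theta/2$ is admissible for $A_q$, and Lemma 2.2 gives $h_q\le4/(c\theta)$. ∎

## 8. Closer to $\ell_2$

In this section we prove Theorem 5. After multiplying by an exponential and a constant, we assume $\widehat S(0)=1$.

### 8.1. A criterion

**Lemma 8.1.** *Let $S$ be supported by $K$, and let $\mathcal C$ be a non-empty convex set of real trigonometric polynomials. Suppose that*
$$|\langle S,e^{iuP}\rangle-1|\le C(|u|+u^2)\qquad(P\in\mathcal C,\ u\in\mathbb R).\tag{8.1}$$
*Then some probability measure $\mu$ on $K$ satisfies $\sup_{P\in\mathcal C}\int P\,d\mu<\infty$.*

*Proof.* Let $\Phi(x)=\int\sigma(u)e^{iux}du$ be smooth and supported in $[-1,1]$, with $\Phi(0)=1$. If $P\in\mathcal C$ and $P>L\ge1$ on $K$, then
$$0=\langle S,\Phi(P/L)\rangle=\int\sigma(u)\langle S,e^{iuP/L}\rangle\,du=1+O(1/L).$$
This is impossible for large $L$, so Lemma 2.1 gives the measure. ∎

To verify (8.1), we split $P=\sum_{k\ge0}P_k$ into real polynomials with disjoint spectra. Put $a_k=\|P_0+\dots+P_k\|_A$ and $G_k=e^{iu(P_0+\dots+P_{k-1})}(e^{iuP_k}-1)$. Then
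$$e^{iuP}-1=\sum_kG_k,\qquad\|G_k\|_2\le|u|\,\|P_k\|_2,\qquad\|G_k\|_A\le|u|a_ke^{|u|a_k}.\tag{8.2}$$

### 8.2. The exponent $1/2$

Let $q>3$, so that $p<3/2$. Let $\mathcal C$ consist of the real trigonometric polynomials with $\|P\|_{A_p}\le1$. Let $P_k$ contain the terms with $2^{-k-1}<|\widehat P(n)|\le2^{-k}$. Then
$$\|P_k\|_2\le2^{-k(2-p)/2},\qquad a_k\le2^{(k+1)(p-1)}.$$
Splitting the pairing at $|n|=M\ge2$ gives
$$|\langle S,G_k\rangle|\le C\|G_k\|_2\sqrt{\log M}+CM^{-1/2}\|G_k\|_A.$$
Take $\log M=2(|u|a_k+2k+1)$. By (8.2),
$$|\langle S,G_k\rangle|\le C|u|\,2^{-k(2-p)/2}\big(|u|2^{k(p-1)}+k+1\big)^{1/2}+C|u|2^ke^{-2k}.$$
Since $p-1<2-p$, summing over $k$ gives (8.1). The measure from Lemma 8.1 belongs to $A_q$ by duality. This proves Theorem 5(i). ∎

### 8.3. An Orlicz space

Recall that $\|x\|_\phi=\inf\{\lambda>0:\sum\phi(|x_n|/\lambda)\le1\}$. Define
$$\varepsilon_0=1,\qquad\varepsilon_{k+1}=\exp(-\varepsilon_k^{-2}),\qquad\phi(t)=\sum_{k\ge0}4^{-k}(t-\varepsilon_k)_+^2.$$
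Put $I_0=(\varepsilon_1,\infty)$ and $I_k=(\varepsilon_{k+1},\varepsilon_k]$ for $k\ge1$. Since $\varepsilon_{k+1}\le\varepsilon_k/2$, we have $\phi(t)\asymp4^{-k}t^2$ on $I_k$. So the convex function $\phi$ is non-degenerate, satisfies the $\Delta_2$-condition, and is $o(t^2)$ at zero. Also $\phi(\lambda t)\le\lambda^2\phi(t)$ for $0\le\lambda\le1$.

Let $S_k$ and $P_k$ be the parts of $S$ and $P$ whose coefficients have modulus in $I_k$. The hypothesis $\widehat S\in\ell_\phi$ gives $\sum4^{-k}\|S_k\|_2^2<\infty$.

Let $\mathcal C$ consist of the real trigonometric polynomials $P$ with $|\langle T,P\rangle|\le\|\widehat T\|_\phi$ for all trigonometric polynomials $T$. For $P\in\mathcal C$ put
$$B=\sum4^k\|P_k\|_2^2,\qquad T=\sum4^kP_k.$$
Since $4^k\varepsilon_k\le\varepsilon_{k-1}$ for $k\ge2$, we have $\sum\phi(|\widehat T(n)|)\le CB$. Hence
$$B=\langle T,P\rangle\le\max(1,\sqrt{CB}).$$
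So $B\le C_1$ for an absolute constant $C_1$, and consequently $a_k\le C_1/\varepsilon_{k+1}$.

Given $u$, let $m$ be the least integer with $2^m\ge C_1|u|+2$. We have
$$|\langle S,G_k\rangle|\le\sum_{j\le k+m}\|S_j\|_2\|G_k\|_2+\varepsilon_{k+m+1}\|G_k\|_A.$$
By (8.2) and Young's inequality, the first terms, summed over $k$, are at most
$$|u|\sum_{j\le k+m}2^{j-k}\big(2^{-j}\|S_j\|_2\big)\big(2^k\|P_k\|_2\big)\le C|u|2^m\le C(|u|+u^2).$$
For the second terms, note that
$$\varepsilon_{k+m}^{-2}\ge\varepsilon_m^{-1}\varepsilon_{k+1}^{-1}\ge(C_1|u|+2)/\varepsilon_{k+1}.$$
By (8.2), the second term is therefore at most $C_1|u|\,\varepsilon_{k+1}^{-1}\exp(-2/\varepsilon_{k+1})$, and these bounds sum to $O(|u|)$. This proves (8.1).

Lemma 8.1 gives a probability measure $\mu$ on $K$ that is bounded on $\mathcal C$. Taking real and imaginary parts shows that $\mu$ is bounded on all trigonometric polynomials in the dual unit ball. Hence the finite sections of $\widehat\mu$ have uniformly bounded norms in $\ell_\phi$, and $\widehat\mu\in\ell_\phi$. This proves Theorem 5(ii). ∎
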